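\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\gl}{\lambda}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tU}{\widetilde{\U}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\E}{\mathbb{E}}
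\DeclareMathOperator{\rL}{L}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Ei}{Ei}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}

\title{The Exact Berry--Esseen Rate and a Complete Edgeworth Expansion in the Gumbel Limit for Multivariate Maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $d\ge2$, take $n$ independent random vectors in $\R^d$ with independent Exponential$(1)$ coordinates, and let $\vp_n$ be the least $\ell^1$-norm of a Pareto maximum of the sample. Fill showed that
\[
(\ln\ln n)\bigl(\vp_n-[\ln n-\ln\ln\ln n-\ln(d-1)]\bigr)
\]
is within Kolmogorov distance $O((\ln\ln n)^{-1/2}\ln\ln\ln n)$ of a reflected Gumbel law, and left the optimal rate open. We show that the distance is asymptotic to $K_d/\ln\ln n$, with $K_d$ explicit and $K_2=2/e$, and that no other affine normalization improves the order. More generally, we expand the distribution to all orders in $1/\ln\ln n$, in total variation. These results follow from an approximation to the joint law of the norm and direction of the smallest maximum whose error is at most $(\ln n)^{-1+o(1)}$. That approximation also proves Fill's conjecture that the direction is asymptotically uniform and independent of the norm.
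\end{abstract}

\begin{keyword}
Multivariate maxima \sep Pareto records \sep Gumbel distributions \sep Edgeworth expansion \sep extremal index \sep Poisson approximation
\MSC[2020] Primary:\ 60D05 \sep Secondary:\ 60F05, 60G70
\end{keyword}

\end{frontmatter}

\section{Introduction, notation, earlier work, and main results}
\label{S:intro}

{\bf Notation:\ }The dimension $d\ge2$ is fixed. We write $\rL$ for $\ln$ and $\rL_k$ for its $k$th iterate, $\one(A)$ for an indicator, and $\cL(Y)$ for the law of~$Y$. For vectors in $\R^d$, $\|\x\|$ is the $\ell^1$-norm, $\x\wedge\y$ is the coordinatewise minimum, and $\x\prec\y$ means strict inequality in every coordinate. Two vectors are \emph{comparable} if $\x\prec\y$ or $\y\prec\x$. For $\x\in(0,\infty)^d$, the box $R(\x):=\prod_j(0,x_j)$ has volume $v(\x):=\prod_jx_j$, which we also call the \emph{volume of~$\x$}. The uniform probability measure on the simplex $\cS_{d-1}:=\{\x\in(0,\infty)^d:\|\x\|=1\}$ is~$\nu$. The total variation distance $\TV$ is the supremum of $|\mu_1(B)-\mu_2(B)|$ over Borel sets~$B$, and the Kolmogorov distance $\dK$ is the supremum over half-lines. The constant~$C$ depends only on~$d$ and may change from line to line.
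\smallskip

Let $\X^{(1)},\ldots,\X^{(n)}$ be independent, each with $d$ independent Exponential$(1)$ coordinates. A point~$\x$ of a set is a \emph{maximum} of that set if no point~$\y$ of the set satisfies $\x\prec\y$; \emph{minima} are defined symmetrically. Let $\bm\sigma_n$ be the \emph{smallest maximum} of the sample, that is, the almost surely unique maximum of least norm. Its norm and direction are
\[
\vp_n:=\|\bm\sigma_n\|,\qquad\U_n:=\bm\sigma_n/\vp_n.
\]

Bai et al.~\cite{Bai} used the concentration of the norms of the maxima near $\rL n$ in proving a central limit theorem for the number of maxima. The extreme norms were studied by Fill and Naiman~\cite{FN}. Fill, Naiman, and Sun~\cite{FNS} then proved tightness of
\[
\vp_n^\circ:=(\rL_2n)\bigl(\vp_n-[\rL n-\rL_3n-\rL(d-1)]\bigr).
\]
Let $G$ be Gumbel with location $-\rL[(d-1)!]/(d-1)$ and scale $1/(d-1)$, so that
\[
\P(-G>a)=e^{-\gl(a)},\qquad\gl(a):=\frac{e^{(d-1)a}}{(d-1)!}.
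\]
The closest earlier work is that of Fill~\cite[Theorem~1.1]{Fill}, who proved by the Chen--Stein method that
\begin{equation}\label{Fill}
\dK(\cL(\vp_n^\circ),\cL(-G))=O((\rL_2n)^{-1/2}\rL_3n).
\end{equation}
To our knowledge this is the best bound to date. Fill left the optimal rate open, and conjectured~\cite[Conjecture~11.2]{Fill} that $\U_n$ is asymptotically uniform and independent of~$\vp_n$. We settle both questions. Define
\[
\psi_d(a):=\gl(a)e^{-\gl(a)}\left[\frac{d-1}{2}\,a^2+2\cdot\one(d=2)\right].
\]

\begin{theorem}[main theorem:\ exact rate and complete expansion]\label{T:main}
Fix $d\ge2$ and let $n\to\infty$.

{\rm(a)} With $K_d:=\max_a\psi_d(a)$ and $K_d':=\frac12\int_\R|\psi_d'(a)|\dd a$,
\begin{align*}
\dK(\cL(\vp_n^\circ),\cL(-G))&=\frac{K_d}{\rL_2n}+O((\rL_2n)^{-2}),\\
\TV(\cL(\vp_n^\circ),\cL(-G))&=\frac{K_d'}{\rL_2n}+O((\rL_2n)^{-2}).
\end{align*}
Both constants are positive, and $K_2=K_2'=2/e$.

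{\rm(b)} There are polynomials $P_j(a,\gl)$, $j\ge1$, depending only on~$d$, with rational coefficients and divisible by~$\gl$, such that the functions
\[
S_N(a):=e^{-\gl(a)}\left[1+\sum_{j=1}^N\frac{P_j(a,\gl(a))}{(\rL_2n)^j}\right]
\]
satisfy, for each fixed $N\ge0$,
\begin{equation}\label{Edge}
\sup_{B}\left|\P(\vp_n^\circ\in B)+\int_BS_N'(a)\dd a\right|=O((\rL_2n)^{-N-1}).
\end{equation}
In particular, $\P(\vp_n^\circ>a)=S_N(a)+O((\rL_2n)^{-N-1})$ uniformly in $a\in\R$. The first correction is $e^{-\gl(a)}P_1(a,\gl(a))=\psi_d(a)$.

{\rm(c)} The infimum of $\dK(\cL(\vp_n),\cL(-G'))$ over Gumbel variables~$G'$ of arbitrary location and scale is $\Theta(1/\rL_2n)$.
\end{theorem}

We deduce Theorem~\ref{T:main} from a much more accurate approximation, stated in terms of
\[
T_n:=ne^{-\vp_n}\qquad\text{and}\qquad\Lambda_n:=\frac{(\rL n)^{d-1}}{(d-1)!}.
\]
It involves a function that does not depend on~$n$. For $t>1$, take a Poisson process of rate~$t$ on $(0,t)^d\setminus(0,1)^d$ and add the point $\ee:=(1,\ldots,1)$. Let $W_t$ be the number of minima of the resulting set that have volume greater than~$1$. Put $p(t):=\P(W_t=0)$ for $t>1$ and $p(t):=1$ for $t\le1$, and define
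\begin{equation}\label{theta}
\theta(t):=\int_0^\infty e^{-s}p(t+s)\dd s,\qquad F_n^*(t):=\exp[-\Lambda_ne^{-t}\theta(t)].
\end{equation}
Since $e^{-t}\theta(t)=\int_t^\infty e^{-s}p(s)\dd s$ decreases continuously from $\infty$ to~$0$, $F_n^*$ is the distribution function of a real random variable~$T_n^*$.

\begin{theorem}[approximation corrected for clustering]\label{T:cluster}
Fix $d\ge2$. Then
\[
\TV\bigl(\cL(T_n,\U_n),\,\cL(T_n^*)\otimes\nu\bigr)=O(\eps_n),
\]
where
\[
\eps_n:=\frac{\rL_3n}{\rL n}+(\rL_2n)^2\left(\frac{\rL_3n}{\rL n}\right)^{d-1}.
\]
\end{theorem}

The error $\eps_n$ is smaller than every power of $1/\rL_2n$. We do not claim that it is optimal.

Our third theorem concerns the number $\rho_n(b)$ of maxima of norm at most~$b$, evaluated at
\[
b_n(a):=\rL n-\rL[(d-1)(\rL_2n-a)].
\]
Fill~\cite[Theorem~1.2]{Fill} showed that its law is within $O((\rL_2n)^{-(d-3/2)}(\rL_3n)^{-1})$ of the Poisson law $\Po(\gl(a))$, for $|a|\le(\rL_3n-2\rL_4n)/[2(d-1)]$. In \cite[Remark~1.3]{Fill} the same rate is stated for the Gumbel limit of an affine function of~$T_n$. In both cases the true order is $(\rL_2n)^{-(d-1)}$. Let
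\[
c_d:=\binom{2d-1}{d}-1.
\]

\begin{theorem}[sharp Poisson approximation]\label{T:Poisson}
Fix $d\ge2$.

{\rm(a)} If $G_0$ is standard Gumbel, then
\[
\dK(\cL(T_n-\rL\Lambda_n),\cL(G_0))\sim\frac{c_d}{e\,[(d-1)\rL_2n]^{d-1}}.
\]

{\rm(b)} Uniformly for $|a|\le(\rL_2n)/[2(d-1)]$,
\[
\TV\bigl(\cL(\rho_n(b_n(a))),\Po(\gl(a))\bigr)=O((\rL_2n)^{-(d-1)}).
\]
For each fixed~$a$ this order is exact.
\end{theorem}

Informally, the proof of Theorem~\ref{T:cluster} runs as follows. After a change of coordinates, $T_n$ is the largest volume of a minimum of a homogeneous Poisson process in a cube. Minima of volume~$t$ occur with intensity about $\Lambda_ne^{-t}$. Such a minimum is the largest one if it is beaten neither nearby nor far away. These two events are nearly independent, with probabilities $p(t)$ and about $F(t)=\P(T_n\le t)$. Thus $F'\approx\Lambda_ne^{-t}p(t)F$, and $F_n^*$ solves this equation exactly. Because we estimate the density of the smallest maximum directly, we obtain total variation bounds and the law of the direction together.

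The function~$\theta$ is a finite-level version of the extremal index of Leadbetter~\cite{Leadbetter}. Counting a cluster of exceedances through one distinguished member is a standard device (see Aldous~\cite{Aldous}), and Palm descriptions of such clusters in stochastic geometry appear in Chenavier and Robert~\cite{CR}. An upper bound of the correct order for the contribution of \emph{pairs} of maxima is already contained in the variance estimate of \cite[Appendix~B]{FNS}.

The rigorous argument is arranged as follows. In Section~\ref{S:Poissonization} we pass to a Poisson process. In Section~\ref{S:theta} we expand $p$ and~$\theta$. In Section~\ref{S:decoupling} we prove the near independence, and in Section~\ref{S:ODE} we solve the differential equation and obtain Theorem~\ref{T:cluster}. Theorems~\ref{T:main} and~\ref{T:Poisson} are proved in Sections~\ref{S:Edge} and~\ref{S:Poisson}. Section~\ref{S:two} gives a closed formula for $d=2$, and Section~\ref{S:direction} deduces Fill's conjecture. The standard facts that we quote, labelled (F1)--(F4), are stated in the appendix.

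\section{Change of coordinates and Poissonization}
\label{S:Poissonization}

In this section we replace the sample by a homogeneous Poisson process. Apply $x\mapsto n^{1/d}e^{-x}$ to every coordinate. The observations become $n$ independent uniform points of the cube $Q_n:=(0,n^{1/d})^d$, maxima become minima, and a point of norm~$b$ becomes a point of volume $ne^{-b}$. Thus $T_n$ is the largest volume of a minimum.

We describe $\x\in Q_n$ by its volume $t\in(0,n)$ and its original direction $\uu\in\cS_{d-1}$:
\begin{equation}\label{coords}
x_j=n^{1/d}\exp[-u_j\rL(n/t)].
\end{equation}
In these coordinates Lebesgue measure is $J_n(t)\dd t\,\nu(\mathrm d\uu)$, where $J_n(t):=[\rL(n/t)]^{d-1}/(d-1)!$. Setting $J_n(t):=0$ for $t\ge n$, we have
\begin{equation}\label{Jacobian}
0\le\Lambda_n-J_n(t)\le(d-1)\Lambda_n\frac{\rL t}{\rL n},\qquad t\ge1.
\end{equation}

From now on $\Pi$ is a unit-rate Poisson process on $(0,\infty)^d$. Call $B$ a \emph{down-set} if $R(\y)\subseteq B$ for all $\y\in B$. The minima lying in a down-set are determined by the points lying in it. In particular, the minima of $\Pi\cap Q_n$ are the minima of~$\Pi$ that lie in~$Q_n$. The next lemma follows the argument of \cite[Section~5]{Fill}.

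\begin{lemma}\label{L:Poissonization}
The transformed sample and $\Pi\cap Q_n$ can be coupled so that their sets of minima agree with probability $1-O(n^{-1}(\rL n)^d)$.
\end{lemma}

\begin{proof}
The down-set $B:=\{\y\in Q_n:v(\y)\le3\rL n\}$ has measure $nq$, where $q=n^{-1}\int_0^{3\rL n}J_n(t)\dd t=O(n^{-1}(\rL n)^d)$. The numbers of points in~$B$ in the two models are Binomial$(n,q)$ and $\Po(nq)$. Given their number, the points are independent and uniform on~$B$ in both models. By~(F3), the restrictions to~$B$ can be made equal with probability at least $1-q$. The expected numbers of minima in $Q_n\setminus B$ are at most $n(1-3n^{-1}\rL n)^{n-1}$ and $ne^{-3\rL n}$, and both are $O(n^{-2})$.
\end{proof}

Let $(\tT,\tU)$ be the coordinates~\eqref{coords} of the minimum of $\Pi\cap Q_n$ with the largest volume. If $\Pi\cap Q_n$ is empty, put $\tT:=0$ and choose $\tU$ arbitrarily. Write
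\[
F(t):=\P(\tT\le t),\qquad\Pi^{\x}:=(\Pi\setminus R(\x))\cup\{\x\}.
\]
The point~$\x$ is a minimum of $\Pi\cup\{\x\}$ with probability $e^{-v(\x)}$, and given that event $\Pi\cup\{\x\}$ has the law of~$\Pi^{\x}$. Define
\[
g(\x):=\P\bigl(\Pi^{\x}\text{ has no minimum in $Q_n$ of volume greater than }v(\x)\bigr).
\]
By the Mecke equation~(F1), on $\{t>0\}$ the pair $(\tT,\tU)$ has density
\begin{equation}\label{density}
f(t,\uu)=J_n(t)e^{-t}g(\x)
\end{equation}
with respect to $\mathrm dt\,\nu(\mathrm d\uu)$. Here $\x$ is given by~\eqref{coords}, and $f=0$ for $t\ge n$.

\section{The functions $p$ and $\theta$}
\label{S:theta}

In this section we expand $p$ and $\theta$ by applying Laplace's method to the factorial moments
\[
m_k(t):=\E[W_t(W_t-1)\cdots(W_t-k+1)].
\]

\begin{proposition}\label{P:theta}
As $t\to\infty$, both $p(t)$ and $\theta(t)$ have asymptotic expansions to all orders in nonnegative integer powers of $1/t$, with rational coefficients. Each of them equals $1-c_dt^{-(d-1)}+O(t^{-d})$. Moreover, $\E W_t\sim c_dt^{-(d-1)}$.
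\end{proposition}

\begin{proof}
Fix $k\ge1$; constants in this proof may depend on~$k$ and on the order of expansion. By~(F1),
\begin{equation}\label{mk}
m_k(t)=t^k\int\exp\Bigl[-t\vol\Bigl(\bigcup_{i=1}^kR(\y_i)\setminus R(\ee)\Bigr)\Bigr]\dd\y_1\cdots\mathrm d\y_k,
\end{equation}
where the integral is over $\y_i\in(0,t)^d$ with $v(\y_i)>1$ and with $\ee,\y_1,\ldots,\y_k$ pairwise incomparable.

\emph{Logarithmic coordinates.} Write $w=(\w_1,\ldots,\w_k)\in(\R^d)^k$, $\w_0:=\mathbf 0$, and $|w|:=\max_i\|\w_i\|$. Let $\cC_k$ be the cone on which $\w_0,\ldots,\w_k$ are pairwise incomparable and $\sum_jw_{ij}>0$ for each $i\ge1$. Let $\Phi(w)$ be the volume appearing in~\eqref{mk} when $y_{ij}=e^{w_{ij}}$. By inclusion--exclusion,
\[
\Phi(w)=\sum_{\varnothing\ne I\subseteq\{0,\ldots,k\}}(-1)^{\#I+1}\bigl(e^{\chi_I(w)}-1\bigr),\qquad\chi_I(w):=\sum_{j=1}^d\min_{i\in I}w_{ij}.
\]
Hence $\Phi=\sum_{r\ge1}\Phi_r$, where $\Phi_r:=\sum_I(-1)^{\#I+1}\chi_I^r/r!$ is positively homogeneous of degree~$r$ and
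\begin{equation}\label{Phir}
|\Phi_r(w)|\le2^{k+1}(k|w|)^r/r!.
\end{equation}
With $\w_i^+$ the coordinatewise positive part,
\begin{equation}\label{onebox}
\vol(R(\y_i)\setminus R(\ee))=v(\y_i)\bigl(1-e^{-\|\w_i^+\|}\bigr).
\end{equation}
On $\cC_k$ we have $v(\y_i)>1$ and $\|\w_i^+\|\ge\|\w_i\|/2$. Therefore
\begin{equation}\label{coercive}
\Phi(w)\ge1-e^{-|w|/2},\qquad\Phi_1(w)=\lim_{t\to\infty}t\Phi(w/t)\ge|w|/2\qquad(w\in\cC_k).
\end{equation}

\emph{Expansion of $m_k$.} Now substitute $y_{ij}=e^{w_{ij}/t}$ in~\eqref{mk}. By~\eqref{coercive}, the part of~\eqref{mk} with $|w|>t^{1/3}$ is at most $t^{k(d+1)}\exp(-t^{1/3}/4)$, which is smaller than every power of $1/t$. On the rest, the constraints $y_{ij}<t$ hold automatically for large~$t$. The remaining part is thus
\[
t^{-k(d-1)}\int_{\cC_k\cap\{|w|\le t^{1/3}\}}e^{-\Phi_1(w)}e^{\Psi(1/t,w)}\dd w,
\]
where
\[
\Psi(\zeta,w):=\zeta\sum_{i,j}w_{ij}-\sum_{r\ge2}\zeta^{r-1}\Phi_r(w).
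\]
By~\eqref{Phir}, $\Psi$ is entire in~$\zeta$ and is bounded, uniformly in~$w$, on the complex disk $|\zeta|\le(1+|w|)^{-2}$. Write $e^{\Psi}=\sum_{r\ge0}q_r(w)\zeta^r$, so that $q_0=1$. Cauchy's estimate gives $q_r(w)=O((1+|w|)^{2r})$, uniformly in~$r$. For large~$t$ and $|w|\le t^{1/3}$ we have $(1+|w|)^2\le t/2$, and so
\[
e^{\Psi(1/t,w)}=\sum_{r<N}q_r(w)t^{-r}+O\bigl((1+|w|)^{2N}t^{-N}\bigr).
\]
By~\eqref{coercive} we may integrate this against $e^{-\Phi_1}$ and then extend the integrals to all of~$\cC_k$. For every~$N$ we obtain
\begin{equation}\label{mkexp}
m_k(t)=t^{-k(d-1)}\left[\sum_{r<N}t^{-r}\int_{\cC_k}q_r(w)e^{-\Phi_1(w)}\dd w+O(t^{-N})\right].
\end{equation}

These integrals are rational. Indeed, up to a null set, the hyperplanes $w_{ij}=w_{i'j}$ ($0\le i<i'\le k$) cut $\cC_k$ into finitely many pointed rational polyhedral cones, which can be subdivided into rational simplicial cones. On each of these, $q_r$ is a polynomial and $\Phi_1$ is a linear form, both with rational coefficients, and $\Phi_1$ is positive on the generators. A rational linear change of variables reduces the integral to a rational combination of products of integrals $\int_0^\infty s^je^{-cs}\dd s$ with rational $c>0$.

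\emph{The leading coefficient for $k=1$.} By~\eqref{onebox}, $\Phi_1(\w)=\|\w^+\|$. Up to a null set, $\cC_1$ consists of the vectors having $i$ positive coordinates for some $1\le i\le d-1$, and whose negative part has norm less than $s=\|\w^+\|$. Hence
\begin{align*}
\int_{\cC_1}e^{-\Phi_1(\w)}\dd\w
&=\sum_{i=1}^{d-1}\binom di\int_0^\infty\frac{s^{i-1}}{(i-1)!}\,\frac{s^{d-i}}{(d-i)!}\,e^{-s}\dd s\\
&=\sum_{i=1}^{d-1}\binom di\binom{d-1}{i-1}=c_d,
\end{align*}
by Vandermonde's identity. So $m_1(t)=c_dt^{-(d-1)}+O(t^{-d})$.

\emph{Conclusion.} By the Bonferroni inequalities~(F2) and~\eqref{mkexp}, for every~$K$,
\[
p(t)=1+\sum_{k=1}^{K-1}\frac{(-1)^k}{k!}m_k(t)+O(t^{-K(d-1)}).
\]
Since $2(d-1)\ge d$, this gives the assertions about~$p$. Those about~$\theta$ follow from~\eqref{theta}, because for $r\ge1$ Taylor's theorem gives
\[
\int_0^\infty e^{-s}(t+s)^{-r}\dd s=\sum_{j<N}(-1)^j\frac{(r+j-1)!}{(r-1)!}\,t^{-r-j}+O(t^{-r-N}).\qedhere
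\]
\end{proof}

\section{Decoupling}
\label{S:decoupling}

In this section we show that the factor $g(\x)$ in~\eqref{density} is close to $p(t)F(t)$. Put
\[
\delta(t):=e^{-t}(\rL t)^{d-1}.
\]

\begin{proposition}\label{P:decoupling}
For every $n$ and every $\x\in Q_n$ with $t:=v(\x)\ge2$,
\[
|g(\x)-p(t)F(t)|\le C\delta(t)+F(t)\,\one\bigl(R(t\x)\not\subseteq Q_n\bigr).
\]
\end{proposition}

The errors in the proof are all controlled by one integral.

\begin{lemma}\label{L:overlap}
If $t=v(\x)\ge2$ and $\z:=t\x$, then
\[
\int_{v(\y)>t}e^{-(1-1/t)v(\y)}\min\{1,v(\y\wedge\z)\}\dd\y\le C\delta(t).
\]
\end{lemma}

\begin{proof}
Write $y_j=z_je^{w_j}$, and use the coordinates $s:=v(\y)$ and $\w':=(w_1,\ldots,w_{d-1})$, in which $\mathrm d\y=\mathrm ds\dd\w'$. Since $v(\z)=t^{d+1}$ and $s>t$,
\[
v(\y\wedge\z)=\sqrt{s\,v(\z)}\,e^{-\|\w\|/2}\le s^de^{-\|\w'\|/2}.
\]
Integrating $\min\{1,s^de^{-\|\w'\|/2}\}$ over $\w'\in\R^{d-1}$ gives at most $C(\rL s)^{d-1}$. With $s=t+u$, the integral in the lemma is therefore at most
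\[
C\int_0^\infty e^{1-t-u/2}(\rL t+u)^{d-1}\dd u\le C\delta(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:decoupling}]
Let $\z:=t\x$ and $D:=R(\z)$. A point $\y\notin D$ has $y_j\ge tx_j$ for some~$j$, so
\begin{equation}\label{outside}
v(\y\wedge\x)\le v(\y)/t\qquad(\y\notin D).
\end{equation}
Call $\y$ \emph{high} if $\y\in Q_n$ and $v(\y)>t$. Call a high point \emph{far} if $v(\y\wedge\z)\le1$. A far point~$\y$ satisfies neither $\y\in D$ nor $\x\prec\y$, since either would give $v(\y\wedge\z)\ge t$. Define
\begin{align*}
A&:=\{\Pi^{\x}\text{ has no high minimum in }D\},\\
B&:=\{\Pi\setminus D\text{ has no far minimum}\}.
\end{align*}
As $D$ is a down-set, $A$ depends only on $\Pi\cap D$. So $A$ and~$B$ are independent.

Consider three exceptional events:
\begin{itemize}
\item[$H_1$:] $\Pi$ has a high minimum that is not far.
\item[$H_2$:] $\Pi^{\x}$ has a high minimum outside~$D$ that is not far.
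\item[$H_3$:] $\Pi\setminus D$ has a far minimum~$\y$ with $\Pi\cap D\cap R(\y)\ne\varnothing$.
\end{itemize}
We bound the probability of each by the expected number of points~$\y$ that cause it, computed by~(F1). For $H_1$ the intensity at~$\y$ is $e^{-v(\y)}$. For $H_2$ it is at most $e^{-v(\y)+v(\y\wedge\x)}\le e^{-(1-1/t)v(\y)}$, by~\eqref{outside}. In both cases $v(\y\wedge\z)>1$. For $H_3$ we have $v(\y\wedge\z)\le1$, and the intensity is
\[
e^{-v(\y)+v(\y\wedge\z)}\bigl(1-e^{-v(\y\wedge\z)}\bigr)\le2e^{-v(\y)}v(\y\wedge\z).
\]
Lemma~\ref{L:overlap} now gives $\P(H_1\cup H_2\cup H_3)\le C\delta(t)$.

The sets $\Pi$ and $\Pi^{\x}$ contain $\Pi\setminus D$ and agree with it outside~$D$. So a far minimum of either is a far minimum of $\Pi\setminus D$. Conversely, off~$H_3$, a far minimum~$\y$ of $\Pi\setminus D$ has $\Pi\cap R(\y)=\varnothing$ and $\x\notin R(\y)$, and is therefore a minimum of both $\Pi$ and~$\Pi^{\x}$. It follows that, off $H_1\cup H_2\cup H_3$, the set~$\Pi$ has no high minimum exactly when $B$ occurs, and $\Pi^{\x}$ has no high minimum exactly when $A\cap B$ occurs. Thus
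\[
|F(t)-\P(B)|\le C\delta(t),\qquad|g(\x)-\P(A)\P(B)|\le C\delta(t),
\]
and so $|g(\x)-\P(A)F(t)|\le C\delta(t)$.

The map $\y\mapsto(y_j/x_j)_j$ preserves~$\prec$ and divides volumes by~$t$. It sends $\x$ to~$\ee$, $D$ to $(0,t)^d$, and $\Pi$ to a Poisson process of rate~$t$. Hence $\P(A)=p(t)$ if $D\subseteq Q_n$. Otherwise we use $|\P(A)-p(t)|\le1$.
\end{proof}

\section{A differential equation for $F$}
\label{S:ODE}

In this section we prove Theorem~\ref{T:cluster}. By Lemma~\ref{L:Poissonization} it is enough to treat $(\tT,\tU)$. Write $F^*:=F_n^*$ and $h(t):=\Lambda_ne^{-t}p(t)$, so that $T_n^*$ has density $hF^*$. Define $t_0$ by
\begin{equation}\label{t0}
\Lambda_ne^{-t_0}=2\rL_2n.
\end{equation}
Then $t_0\sim(d-1)\rL_2n$. We take $n$ so large that $t_0\ge2$ and $\theta\ge\frac12$ on $[t_0,\infty)$. In particular, $F^*(t_0)\le1/\rL n$.

\begin{proof}[Proof of Theorem~\ref{T:cluster}]
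Put
\[
r(t):=\int|f(t,\uu)-h(t)F(t)|\,\nu(\mathrm d\uu),\qquad\eta:=\int_{t_0}^\infty r(t)\dd t<\infty.
\]
We first bound the total variation distance in terms of~$\eta$. The function~$F$ is absolutely continuous on $(0,\infty)$, with $F'(t)=\int f(t,\uu)\,\nu(\mathrm d\uu)$. Hence $|(F/F^*)'|=|F'-hF|/F^*\le r/F^*$ almost everywhere. Since $F/F^*\to1$ at infinity,
\begin{equation}\label{FF}
|F(t)-F^*(t)|\le F^*(t)\int_t^\infty\frac{r(s)}{F^*(s)}\dd s\le\eta,\qquad t\ge t_0.
\end{equation}
By the first inequality and Fubini's theorem,
\[
\int_{t_0}^\infty h(t)|F(t)-F^*(t)|\dd t\le\int_{t_0}^\infty\frac{r(s)}{F^*(s)}\int_{t_0}^sh(t)F^*(t)\dd t\dd s\le\eta.
\]
So the densities $f$ and $hF^*$ are at $L^1$-distance at most $2\eta$ on $(t_0,\infty)\times\cS_{d-1}$. The masses of the two laws outside this set sum to $F(t_0)+F^*(t_0)\le\eta+2/\rL n$. Therefore
\begin{equation}\label{TVeta}
\TV\bigl(\cL(\tT,\tU),\cL(T_n^*)\otimes\nu\bigr)\le3\eta+2/\rL n.
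\end{equation}

It remains to show that $\eta=O(\eps_n)$. Let $t_0\le t<n$. By~\eqref{coords}, $R(t\x)\not\subseteq Q_n$ exactly when $u_j<(\rL t)/\rL(n/t)$ for some~$j$. Under~$\nu$ each $u_j$ has a density bounded by $d-1$. Thus
\[
J_n(t)\,\nu\{\uu:R(t\x)\not\subseteq Q_n\}\le C[\rL(n/t)]^{d-2}\rL t\le C\Lambda_n\frac{\rL t}{\rL n}.
\]
Combining this with \eqref{Jacobian}, \eqref{density}, and Proposition~\ref{P:decoupling} gives
\begin{equation}\label{rbound}
r(t)\le C\Lambda_ne^{-t}\left[\delta(t)+F(t)\frac{\rL t}{\rL n}\right].
\end{equation}
This also holds for $t\ge n$, where $r=hF$. We integrate~\eqref{rbound} over $(t_0,\infty)$, using $F\le F^*+\eta$ from~\eqref{FF}. By~\eqref{t0},
\begin{align*}
\int_{t_0}^\infty\Lambda_ne^{-t}\delta(t)\dd t&=O\bigl(\Lambda_n^{-1}(\rL_2n)^2(\rL_3n)^{d-1}\bigr),\\
\int_{t_0}^\infty\Lambda_ne^{-t}\rL t\dd t&=O((\rL_2n)\rL_3n).
\end{align*}
The substitution $t=\rL\Lambda_n+y$ and the bound $\theta\ge\frac12$ give
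\[
\int_{t_0}^\infty\Lambda_ne^{-t}F^*(t)\rL t\dd t\le\int_\R e^{-y}\exp(-\tfrac12e^{-y})(\rL_2\Lambda_n+|y|)\dd y=O(\rL_3n).
\]
Hence $\eta\le C\eps_n+C\eta(\rL_2n)(\rL_3n)/\rL n$. The last term is at most $\eta/2$ for large~$n$, so $\eta=O(\eps_n)$, and \eqref{TVeta} completes the proof.
\end{proof}

\section{The Edgeworth expansion}
\label{S:Edge}

In this section we prove Theorem~\ref{T:main}. Here and in the next section we write
\[
\ell:=\rL_2n,\qquad\tau:=(d-1)\ell,\qquad\omega:=(\rL\ell)^2.
\]
A quantity is \emph{negligible} if it is $O(\ell^{-K})$ for every~$K$; both $\eps_n$ and $e^{-\omega}$ are negligible. We have $\Lambda_n=e^\tau/(d-1)!$ and
\[
T_n=t(\vp_n^\circ),\qquad\text{where }t(a):=\tau e^{-a/\ell}.
\]

\begin{proof}[Proof of Theorem~\ref{T:main}{\rm(b)}]
Let $\alpha:=\ell\rL(\tau/T_n^*)$ if $T_n^*>0$, and $\alpha:=\infty$ otherwise. By Theorem~\ref{T:cluster}, the total variation distance between $\cL(\vp_n^\circ)$ and $\cL(\alpha)$ is negligible. We have $S(a):=\P(\alpha>a)=e^{-\mu(a)}$, where
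\begin{align*}
\mu(a)&=\Lambda_ne^{-t(a)}\theta(t(a)),\\
\mu'(a)&=(d-1)e^{-a/\ell}\Lambda_ne^{-t(a)}p(t(a))\quad\text{almost everywhere},
\end{align*}
and
\[
\Lambda_ne^{-t(a)}=\gl(a)\exp\left[-(d-1)\sum_{j\ge2}\frac{(-a)^j}{j!\,\ell^{j-1}}\right].
\]

Consider the interval $I:=\{a:e^{-\omega}\le\gl(a)\le\omega\}$. Its length is $O(\omega)$, and $|a|+\gl(a)=O(\omega)$ on it. Write $\tO(\ell^{-j})$ for a quantity that is $O(\omega^c\ell^{-j})$ for some constant~$c$, uniformly on~$I$. On~$I$ we have $t(a)\sim\tau$, so Proposition~\ref{P:theta} applies uniformly, and $t(a)^{-r}=(d-1)^{-r}\ell^{-r}e^{ra/\ell}$. Expanding the exponentials gives, for every $N\ge1$,
\[
\mu(a)=\gl(a)\left[1+\sum_{j=1}^NM_j(a)\ell^{-j}+\tO(\ell^{-N-1})\right].
\]
The $M_j$ are polynomials with rational coefficients, and since $c_2=2$,
\[
M_1(a)=-\frac{d-1}{2}\,a^2-2\cdot\one(d=2).
\]
The function $\mu'/(d-1)$ has an expansion of the same form.

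Define the $P_j$ by the identity of formal power series
\[
1+\sum_{j\ge1}P_j(a,\gl)\zeta^j=\exp\Bigl[-\gl\sum_{j\ge1}M_j(a)\zeta^j\Bigr].
\]
They have rational coefficients and are divisible by~$\gl$, and $P_1=-\gl M_1$. Because $\mu-\gl=\tO(\ell^{-1})$, Taylor's theorem gives
\begin{equation}\label{SSN}
S(a)=S_N(a)+\tO(\ell^{-N-1}).
\end{equation}
Multiplying expansions, we also have $S'=-\mu'S=\sum_{j=0}^Ns_j\ell^{-j}+\tO(\ell^{-N-1})$ almost everywhere on~$I$, for continuous functions $s_j$ that do not depend on~$n$. Integrate this over an arbitrary fixed bounded interval and compare powers of~$\ell$ with~\eqref{SSN}. This identifies $\sum_{j=0}^Ns_j\ell^{-j}$ as $S_N'$. Hence
\[
\int_I|S'(a)-S_N'(a)|\dd a=\tO(\ell^{-N-1}).
\]

Next, $|S_N'|$ is at most $\gl e^{-\gl}$ times a fixed polynomial in $|a|$ and~$\gl$. So $\int_{\R\setminus I}|S_N'|$ is negligible. Since $-\int_\R S_N'=1$, it follows that $\P(\alpha\notin I)=\tO(\ell^{-N-1})$. This proves~\eqref{Edge} with $\tO$ in place of~$O$. To remove the power of~$\omega$, apply that result with $N+1$ in place of~$N$ and note that $\int_\R|S_{N+1}'-S_N'|=O(\ell^{-N-1})$.
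\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}{\rm(a)}]
By part~(b) with $N=1$, uniformly in~$B$,
\[
\P(\vp_n^\circ\in B)-\P(-G\in B)=-\ell^{-1}\int_B\psi_d'(a)\dd a+O(\ell^{-2}).
\]
Since $\psi_d\ge0$ and $\psi_d$ vanishes at $\pm\infty$, the supremum of $|\int_B\psi_d'|$ is $K_d$ over half-lines and $K_d'$ over Borel sets.

For $d=2$ the logarithmic derivative of $\psi_2$ is $2a/(a^2+4)+1-e^a$. This is negative for $a>0$, since $e^a-1>a$. It is positive for $a=-b<0$, since $1-e^{-b}\ge b/(1+b)>2b/(b^2+4)$. Thus $\psi_2$ is unimodal with mode~$0$, and $K_2=K_2'=\psi_2(0)=2/e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}{\rm(c)}]
The infimum is unchanged if $\vp_n$ is replaced by $\vp_n^\circ$, so part~(a) gives the upper bound. Let $\Gamma(s):=\rL(-\rL s)$ for $0<s<1$. For $a\in\{-1,0,1\}$, part~(b) gives
\[
\Gamma(\P(\vp_n^\circ>a))=\rL\gl(a)+M_1(a)\ell^{-1}+O(\ell^{-2}).
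\]
The second difference of these three values is $-(d-1)\ell^{-1}+O(\ell^{-2})$. For any Gumbel variable~$G'$, the function $a\mapsto\Gamma(\P(-G'>a))$ is affine and has second difference zero. The three probabilities $\P(\vp_n^\circ>a)$ converge to limits in $(0,1)$, near which $\Gamma$ is Lipschitz. So for large~$n$ one of them differs from $\P(-G'>a)$ by at least $c/\ell$, where $c>0$ depends only on~$d$.
\end{proof}

\section{Poisson approximation for $\rho_n(b_n)$}
\label{S:Poisson}

In this section we prove Theorem~\ref{T:Poisson}.

\begin{proof}[Proof of Theorem~\ref{T:Poisson}{\rm(a)}]
By Theorem~\ref{T:cluster} we may replace $T_n$ by~$T_n^*$. Put $u:=e^{-y}$ and $\theta_y:=\theta(\rL\Lambda_n+y)$. Uniformly for $|y|\le\omega$, Proposition~\ref{P:theta} gives $1-\theta_y\sim c_d\tau^{-(d-1)}$. By the mean value theorem,
\[
\P(T_n^*-\rL\Lambda_n\le y)-\P(G_0\le y)=e^{-u\theta_y}-e^{-u}=(1-\theta_y)\,ue^{-u\xi}
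\]
for some $\xi\in[\theta_y,1]$. The supremum of $ue^{-u\xi}$ over $|y|\le\omega$ tends to $1/e$. The same formula at $y=\pm\omega$ shows that both laws put negligible mass outside $[-\omega,\omega]$.
\end{proof}

For part~(b) we use the Chen--Stein method, as Fill did. The gain comes from a form of the bound that divides the pair term by the mean.

\begin{proof}[Proof of Theorem~\ref{T:Poisson}{\rm(b)}]
Put $t:=ne^{-b_n(a)}=(d-1)(\ell-a)$. In the stated range, $t=\Theta(\ell)$ and $\Lambda_ne^{-t}=\gl(a)\le(\rL n)^{1/2}$. By Lemma~\ref{L:Poissonization} we may replace $\rho_n(b_n(a))$ by the number~$Z$ of minima of~$\Pi$ in $H:=\{\y\in Q_n:v(\y)>t\}$. By~\eqref{Jacobian},
\[
\gl(a)-\E Z=\int_t^\infty(\Lambda_n-J_n(s))e^{-s}\dd s=O((\rL n)^{-1/2}\rL_3n).
\]
This is negligible, so by~(F3) it suffices to compare $\cL(Z)$ with $\Po(\E Z)$.

Choose $\x\in H$, independently of~$\Pi$, with density $e^{-v(\x)}/\E Z$. Let $Z^{\mathrm s}$ be the number of minima of $\Pi^{\x}$ in~$H$. By~(F1), $Z^{\mathrm s}$ has the size-biased law of~$Z$. Moreover, $|Z+1-Z^{\mathrm s}|$ is at most the number of $\y\in\Pi\cap H$ that are a minimum of exactly one of $\Pi$ and~$\Pi^{\x}$. A point comparable with~$\x$ is never a minimum of~$\Pi^{\x}$. A point~$\y$ incomparable with~$\x$ is one exactly when $\Pi$ misses $R(\y)\setminus R(\x)$. So, given~$\x$, the points being counted have intensity $e^{-v(\y)}k(\x,\y)$, where
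\[
k(\x,\y):=\begin{cases}1&\text{if $\x,\y$ are comparable},\\e^{v(\x\wedge\y)}-1&\text{otherwise}.\end{cases}
\]
By~(F4) and the symmetry of~$k$,
\begin{align*}
\TV(\cL(Z),\Po(\E Z))&\le\frac1{\E Z}\int_H\int_He^{-v(\x)-v(\y)}k(\x,\y)\dd\y\dd\x\\
&\le2\sup_{\x\in H}\int_{v(\y)>v(\x)}e^{-v(\y)}k(\x,\y)\dd\y.
\end{align*}

Fix $\x\in H$, and let $s:=v(\x)$ and $\z:=s\x$. The points $\y\in R(\z)$ incomparable with~$\x$ contribute exactly $\E W_s$ to the last integral, by~\eqref{mk} and scaling. For every other~$\y$ with $v(\y)>s$,
\[
k(\x,\y)\le e^{v(\y)/s}\min\{1,v(\y\wedge\z)\}.
\]
Indeed, if $\x\prec\y$ then $v(\y\wedge\z)\ge s\ge1$. If instead $\y\notin R(\z)$ is incomparable with~$\x$, use \eqref{outside} and the inequality $e^u-1\le e^u\min\{1,u\}$. By Lemma~\ref{L:overlap} and Proposition~\ref{P:theta}, the integral is at most $\E W_s+C\delta(s)=O(t^{-(d-1)})$. This proves the upper bound.

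For fixed~$a$, Theorem~\ref{T:cluster} gives $\P(\rho_n(b_n(a))=0)=e^{-\gl(a)\theta(t)}+O(\eps_n)$. By Proposition~\ref{P:theta}, this exceeds $e^{-\gl(a)}$ by $(1+o(1))c_d\gl(a)e^{-\gl(a)}\tau^{-(d-1)}$, which proves the lower bound.
\end{proof}

\section{A closed formula in dimension two}
\label{S:two}

In this section $d=2$, and we give an explicit substitute for~$F_n^*$. The proof uses the classical Markov description of the running minimum of a planar Poisson process; see Gnedin~\cite[Section~3]{Gnedin}. With $\gamma$ denoting Euler's constant, the exponential integrals are
\[
\Ei(t):=\gamma+\rL t+\int_0^t\frac{e^s-1}{s}\dd s,\qquad E_1(t):=\int_t^\infty\frac{e^{-s}}{s}\dd s,
\]
and $E_2(t):=e^{-t}-tE_1(t)$. Put
\[
\kappa(t):=\left[\Ei(t)+e^t\,\frac{E_1(t)}{E_2(t)}\right]^{-1},\qquad t\ge2.
\]
This function is positive and continuous, and $\kappa(t)\sim e^{-t}$ as $t\to\infty$.

\begin{proposition}\label{P:two}
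If $d=2$, then
\[
\sup_{t\ge2}\bigl|\P(T_n\le t)-n^{-\kappa(t)}\bigr|=O\!\left(\frac{(\rL_2n)\rL_3n}{\rL n}\right).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{L:Poissonization} it suffices to treat $F(t)$. By an area-preserving scaling of the axes we may replace $Q_n$ by $(0,n)\times(0,1)$. Fix $t\ge2$ and write $\kappa:=\kappa(t)$.

Let $Y_s$ be the least second coordinate of a point of~$\Pi$ in $(0,s]\times(0,1)$, with $Y_s:=1$ if there is none. Then $V_s:=sY_s$ is distributed as the minimum of~$s$ and an Exponential$(1)$ variable. The process~$Y$ jumps at rate~$Y$ to a uniform point of $(0,Y)$. Its jumps are the minima of~$\Pi$ in the strip, and the value of~$V$ just after a jump is the volume of that minimum. Let $I_s$ be the indicator that none of these volumes has exceeded~$t$ by time~$s$. Then $I_1=1$ and $\E I_n=F(t)$.

Define
\[
\phi(w):=\begin{cases}1-\kappa\Ei(w),&0<w\le t,\\ \kappa e^wE_1(w)/E_2(t),&w>t.\end{cases}
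\]
The choice of~$\kappa$ makes $\phi$ continuous. It is piecewise smooth and integrable at~$0$, and $w\phi'(w)$ and $w\phi(w)$ are bounded on $(0,n]$. Compensating the jumps therefore shows that $M(s):=\E[I_s\phi(V_s)]$ satisfies
\[
M(s)=M(1)+\int_1^s\E[I_u\,\cA\phi(V_u)]\,\frac{\mathrm du}{u},\qquad1\le s\le n,
\]
where
\[
\cA\phi(w):=w\phi'(w)-w\phi(w)+\int_0^{\min\{w,t\}}\phi(u)\dd u.
\]
For $w\le t$ we have $\int_0^w\phi=w\phi(w)+\kappa(e^w-1)$. As $w\phi'(w)=-\kappa e^w$ on $(0,t)$, this gives $\cA\phi=-\kappa$ there. It also gives $\int_0^t\phi=\kappa/E_2(t)-\kappa$. As $w\phi'(w)-w\phi(w)=-\kappa/E_2(t)$ for $w>t$, we have $\cA\phi=-\kappa$ on $(t,\infty)$ as well. Hence $M'(s)=-\kappa s^{-1}\E I_s$.

On $(t,\infty)$ the function~$\phi$ is decreasing and takes values in $(0,1)$. Also $e^{-w}\Ei(w)=O(1/w)$ for $w\ge1$. So, for $s\ge1$,
\[
|M(s)-\E I_s|\le\E|\phi(V_s)-1|\le e^{-t}+\kappa\left[C+\int_0^te^{-w}|\Ei(w)|\dd w\right]\le\Delta,
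\]
where $\Delta:=Ce^{-t}\rL t$; the constant in brackets accounts for the atom of $V_s$ at~$s$. Consequently $|(s^\kappa M(s))'|\le\Delta\kappa s^{\kappa-1}$ and $|M(1)-1|\le\Delta$. Integrating gives $|M(n)-n^{-\kappa}|\le\Delta$, and so
\[
|F(t)-n^{-\kappa(t)}|\le Ce^{-t}\rL t.
\]

With $t_0$ as in~\eqref{t0}, this proves the claim for $t\ge t_0$. For $2\le t\le t_0$ and large~$n$ we have $\kappa(t)\ge\frac12e^{-t_0}$, hence $n^{-\kappa(t)}\le1/\rL n$. In that range also $F(t)\le F(t_0)\le1/\rL n+Ce^{-t_0}\rL t_0$, which completes the proof.
\end{proof}

\begin{remark}
Comparing Proposition~\ref{P:two} with Theorem~\ref{T:cluster} at $n=\lceil\exp(e^t)\rceil$ gives $\theta(t)=e^t\kappa(t)+O(t^3e^{-t})$. The usual asymptotic series for the exponential integrals then yield every coefficient of~$\theta$ for $d=2$. The first few are
\[
\theta(t)=1-\frac2t+\frac5{t^2}-\frac{22}{t^3}+O(t^{-4}),
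\]
in agreement with the value $c_2=2$ found in Section~\ref{S:theta}.
\end{remark}

\section{Norm and direction of the smallest maximum}
\label{S:direction}

Fill observed that $\vp_n$ and $\U_n$ are dependent when $n=2$ \cite[Remark~11.1(c)]{Fill}. The following corollary proves \cite[Conjecture~11.2]{Fill} in total variation, with a rate much faster than that of the Gumbel limit.

\begin{corollary}
For fixed $d\ge2$,
\begin{align*}
\TV\bigl(\cL(\vp_n,\U_n),\,\cL(\vp_n)\otimes\nu\bigr)&=O(\eps_n),\\
\TV\bigl(\cL(\vp_n^\circ,\U_n),\,\cL(-G)\otimes\nu\bigr)&=\frac{K_d'}{\rL_2n}+O((\rL_2n)^{-2}).
\end{align*}
\end{corollary}

\begin{proof}
Taking first marginals in Theorem~\ref{T:cluster} gives $\TV(\cL(T_n),\cL(T_n^*))=O(\eps_n)$. By the triangle inequality, $\cL(T_n,\U_n)$ is therefore within $O(\eps_n)$ of $\cL(T_n)\otimes\nu$. Since $\vp_n$ is a function of~$T_n$, the first assertion follows. The second follows from the first and Theorem~\ref{T:main}(a).
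\end{proof}

\appendix

\section{Standard results used in the proofs}

\noindent{\bf(F1) Mecke equation} \cite[Theorem~4.4]{LP}. Let $\xi$ be a Poisson process with a diffuse $\sigma$-finite intensity measure~$\mu$, and let $f\ge0$ be measurable. With the sum taken over ordered $k$-tuples of distinct points of~$\xi$,
\[
\E\sum f(\y_1,\ldots,\y_k;\xi)=\int\E f(\y_1,\ldots,\y_k;\xi\cup\{\y_1,\ldots,\y_k\})\dd\mu^k.
\]

\noindent{\bf(F2) Bonferroni inequalities.} If $W$ is a nonnegative integer-valued random variable with finite factorial moments $m_0=1,m_1,\ldots,m_K$, then
\[
\left|\P(W=0)-\sum_{k=0}^{K-1}\frac{(-1)^km_k}{k!}\right|\le\frac{m_K}{K!}.
\]

\noindent{\bf(F3) Distances to Poisson laws} (see \cite[Chapter~1]{BHJ}). We have
\[
\TV(\mathrm{Binomial}(n,q),\Po(nq))\le q,\qquad\TV(\Po(\mu),\Po(\mu'))\le|\mu-\mu'|.
\]

\noindent{\bf(F4) Size-bias form of the Chen--Stein bound} \cite[Theorem~4.13]{Ross}. Let $Z$ be a nonnegative integer-valued random variable with mean $\mu\in(0,\infty)$. Let $Z^{\mathrm s}$, defined on the same probability space, satisfy $\P(Z^{\mathrm s}=j)=j\P(Z=j)/\mu$ for all~$j$. Then
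\[
\TV(\cL(Z),\Po(\mu))\le\min\{1,\mu\}\,\E|Z+1-Z^{\mathrm s}|.
\]

\end{document}
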